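\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathscr D}
\newcommand{\HH}{\mathsf H}
\newcommand{\cS}{\mathcal S}
\newcommand{\bB}{\mathbf B}
\newcommand{\bU}{\mathbf U}
\newcommand{\bP}{\mathbf P}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\tb}{\widetilde{\mathfrak b}^-}
\newcommand{\tn}{\widetilde{\mathfrak n}^-}
\newcommand{\Eb}{\overline E}
\newcommand{\Ed}{E^{\dag\ast}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
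\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}

\title[Demazure slices and Rogers-Ramanujan sums]
{Demazure slices and Rogers-Ramanujan sums: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Cherednik and Kato on
level-one Demazure slices: the character formula in terms of
Macdonald polynomials at $t=\infty$, the filtration of tensor
products by slices, and the Rogers-Ramanujan sums for the
multiplicities. We construct complexes dual to the thin Demazure
modules and use affine Weyl group symmetry to show that they have
no higher cohomology. The representation-theoretic input consists
of the Demazure character formula and Kostant's theorem. The
theory of Weyl modules, global bases and the Mehta-Macdonald
identities are not needed.
\end{abstract}

\maketitle
{\em\small Key words: Demazure slices; Demazure functors;
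Macdonald polynomials; theta-functions; affine Lie algebras.}

\tableofcontents

\section{\sc Introduction}
Cherednik and Kato \cite{CK} proved that the {\em Demazure
slices\,} of level-one integrable modules categorify the
nonsymmetric Macdonald polynomials at $t=\infty$, and that the
expansions of products of theta-functions in these polynomials
come from filtrations of tensor products. We derive the three
theorems of their introduction, for the same root systems, from
two classical facts and some calculations in rank one.

\subsection{\bf Objectives}
\subsubsection{\sf Theta-function expansions}
Sums of Rogers-Ramanujan type were attached to all root systems
in \cite{ChF}, by expanding theta-products in $q$-Hermite
polynomials. Their nonsymmetric versions were obtained in
\cite{CK} as limits of the difference Mehta-Macdonald identities
of DAHA theory \cite{Ch}, and were then used in the proofs about
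modules. Here the formulas and the filtrations follow together
from one cohomology calculation.

\subsubsection{\sf The known proofs}
The argument of \cite{CK} starts from the structure theory of
thick Demazure modules, which rests on global bases \cite{Kas}.
It then passes to global Weyl modules and BGG reciprocity
\cite{CI}. Finally, it extends to the twisted types the
Ext-calculation of \cite{FKM}, the level-zero theory of \cite{K1}
and the vanishing theorem of \cite{KL}. The character formula was
carried over to type $A_{2l}^{(2)}$ in \cite{Chi}, and the
higher-level theory of \cite{K2} takes \cite{CK} as the base of an
induction. The closest later work is \cite{FKMO}. It shows that
graded Iwahori modules form a stratified category, and identifies
the standard objects with generalized Weyl modules given by
generators and relations. We use none of these results.

\subsubsection{\sf Complexes first}
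We begin with a complex $\cS_c$ whose duality with the thin
Demazure modules is almost immediate. By induction, the weights of
its higher cohomology are stable, after a shift, under the affine
Weyl group. These weights are also bounded, which essentially
forces the cohomology to vanish. Thick Demazure modules appear
only afterwards.

Several tools are borrowed. The pairing by Borel cohomology, the
truncated injective modules and the filtration criterion follow
van der Kallen \cite{vdK} and the theory of highest weight
categories \cite{CPS}. The adjunction of Demazure functors is used
in this setting in \cite{FKM}. Applying these functors at level
zero, and moving them across an integrable module, are ideas from
\cite{K1,CK}. Complexes categorifying Macdonald polynomials occur
in \cite{KKM}. What seems to be new is the proof of
Theorem~\ref{VANISH} and the general formula of
Proposition~\ref{THETA}.

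\subsection{\bf Main results}
\subsubsection{\sf The polynomials}
Let $R\subset\R^n$ be an irreducible reduced root system with Weyl
group $W$, root and weight lattices $Q\subset P$, and half-sum of
positive roots $\rho$. We write $b^2=|b|^2=(b,b)$ and
$\nu_\al=\al^2/2$, normalized by $\nu_\al=1$ for short roots. The
dominant and antidominant elements of $Wb$ are $b_+$ and $b_-$,
and $u_b\in W$ is the shortest element with $u_bb=b_-$.

Let $\tg$ be the affine Kac-Moody algebra with real roots
$\al+j\nu_\al\de$ ($\al\in R$, $j\in\Z$). Its simple roots are
$\al_1,\dots,\al_n$ and $\al_0=\de-\vartheta$, where $\vartheta$
is the highest short root. Put $X_b=e^b$, $q=e^\de$ and
$$
\mu_\circ=\prod_{\beta>0}(1-e^\beta)^{\dim\tg_\beta},\qquad
\theta_v=\sum_{b\in P}v(b)\,q^{b^2/2}X_b,\qquad
\hat\theta_v=\frac{\theta_v}{\langle\theta_1\mu_\circ\rangle},
$$
where $v$ is a character of $P/Q$ and $\langle\,\cdot\,\rangle$
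is the constant term in $X$.

Let $E_b(X;q,t)$ be the nonsymmetric Macdonald polynomials,
$$\Eb_b=E_b(X;q,0),\qquad \Ed_b=E_b(X^{-1};q^{-1},\infty).$$
Write $x\lhd b$ if $|x|<|b|$, or if $|x|=|b|$ and
$(x-b,\rho)>0$. We recall the basic properties of these limits
from \cite{Ch,ChO}. The differences $\Eb_b-X_b$ and $\Ed_b-X_{-b}$
are $\Z[q]$-combinations of the $X_x$, respectively the $X_{-x}$,
with $x\lhd b$. Moreover,
\begin{equation}\label{orth}
\langle \Eb_b\,\Ed_c\,\mu_\circ\rangle=\de_{bc}\,h_b,\qquad
h_b=\prod_{i=1}^n\prod_{j=1}^{m_i}(1-q^{j\nu_{\al_i}}),
\end{equation}
where $m_i=-(b_-,\al_i^\vee)$ if $u_b^{-1}\al_i>0$, and $m_i$ is
one less otherwise.

\subsubsection{\sf The sums}
For $x\in Wb$, let $\varsigma_b(x)$ be the coefficient of $X_x$ in
$\Eb_b$, and $\zeta_b(x)$ that of $X_{-x}$ in $\Ed_b$. Set
\begin{align*}
A_v(a,b)&=v(a+b)^{-1}\,q^{(a_-+\,b_+)^2/2}\,
\varsigma_b(u_a^{-1}b_+),\\
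B_v(a,b)&=v(a-b)^{-1}\,q^{(a_--\,b_-)^2/2}\,\zeta_b(u_a^{-1}b_-).
\end{align*}

\begin{thm}\label{SUMS}
Let $b_0\in P$, $0\le r<p$ and
$\hat\theta_{\mathbf v}=\hat\theta_{v_1}\cdots\hat\theta_{v_p}$.
With summation over $\mathbf b=(b_1,\dots,b_p)\in P^p$ and
$h_{\mathbf b}=h_{b_1}\cdots h_{b_p}$,
\begin{align}
\Ed_{b_0}\,\hat\theta_{\mathbf v}
&=\sum_{\mathbf b}\prod_{k=1}^pB_{v_k}(b_k,b_{k-1})\,
\frac{\Ed_{b_p}}{h_{\mathbf b}},\label{dagsum}\\
\Eb_{b_0}\,\hat\theta_{\mathbf v}
&=\sum_{\mathbf b}\prod_{k=1}^pB_{v_k}(b_{k-1},b_k)\,
\frac{\Eb_{b_p}}{h_{\mathbf b}},\label{barsum}\\
\Eb_{b_0}\,\hat\theta_{\mathbf v}
&=\sum_{\mathbf b}\prod_{k=1}^{r}B_{v_k}(b_{k-1},b_k)\;
A_{v_{r+1}}(b_r,b_{r+1})\label{mixsum}\\
&\hskip 3cm\times\prod_{k=r+2}^pB_{v_k}(b_k,b_{k-1})\,
\frac{\Ed_{b_p}}{h_{\mathbf b}}.\notag
\end{align}
Here $\varsigma_b(x)=1$ if $x\le b$ in the Bruhat order on $P$,
and $\varsigma_b(x)=0$ otherwise. Each $\zeta_b(x)$ is zero or a
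power of $q$.
\end{thm}

This is the Main Theorem 3.4 of \cite{CK}, where
$\zeta_b(u_a^{-1}b_-)$ is written $q^{m_b(a)}$. Their Theorem 1.1
is (\ref{mixsum}) for $r=0$, $v_k=1$ and $b_0=-w_0(c)$. Our
numbering refers to the arXiv text of February 2018. The mixed
formula is printed there with a different exponent at the
switching step; ours agrees with their Theorems 1.1 and 3.3.

\subsubsection{\sf The slices}
For $b\in\R^n$ put $\La_b=\La_0+b-\frac{b^2}2\de$. Let
$\Omega\subset P$ consist of $0$ and the minuscule weights. The
level-one integrable modules are the $L(\La_\om)$,
$\om\in\Omega$. For $b\in\om+Q$, take nonzero extremal vectors
$\mathsf v_b\in L(\La_\om)$ and $\mathsf v_b^*\in L(\La_\om)^\vee$
of weights $\La_b$ and $-\La_b$, where $\vee$ is the restricted
dual. The thin and thick Demazure modules and the slices are the
following modules over the negative Borel subalgebra $\tb$:
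$$
D_b=U(\tb)\mathsf v_b^*,\qquad L^b=U(\tb)\mathsf v_b,\qquad
\mathbb D_b=L^b\Big/\sum_{c>b}L^c.
$$
We set $\ch M=\sum \dim M_{b+k\La_0+m\de}\,X_bq^m$. The graded
character of $M$ in \cite{CK} is $\ch M^\vee$ with $X$ inverted.

\begin{thm}\label{CHAR}
For all $b\in P$, one has
$\ch\mathbb D_b^\vee=q^{b^2/2}\,\Ed_b/h_b$.
\end{thm}

\begin{thm}\label{FILT}
Let $a\in P$, $p\ge1$ and $\om_1,\dots,\om_p\in\Omega$. Then
$$D_a\otimes L(\La_{\om_1})\otimes\cdots\otimes L(\La_{\om_p})$$
has a decreasing separated filtration whose quotients are direct
sums of modules $\mathbb D_c\otimes\C_{(p-2)\La_0-m\de}$. Their
multiplicities $N_{c,m}$ satisfy
$$
\sum_mN_{c,m}\,q^m=q^{-(a^2+c^2)/2}\sum_{\mathbf b}A_1(a,b_1)
\prod_{k=2}^p\frac{B_1(b_k,b_{k-1})}{h_{b_{k-1}}},
$$
where $b_p=c$, $a+b_1\in\om_1+Q$, and $b_k-b_{k-1}\in\om_k+Q$ for
$k\ge2$.
\end{thm}

These are Theorems 1.2 and 1.3 of \cite{CK}, in the precise forms
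given there as Corollary 4.20 and Theorem 5.12. Our proof also
shows that $\mathbb D_a\otimes L(\La_\om)$ is filtered by slices.

The two classical inputs are Theorems \ref{DEM} and \ref{KOS}.
The last sentence of Theorem \ref{SUMS} needs one more, as it does
in \cite{CK}: the positivity theorem of Orr and Shimozono. Nothing
else depends on it.

\section{\sc Affine root systems and Demazure functors}
\subsection{\bf The affine Weyl group}
\subsubsection{\sf Weights}
Fix a positive integer $e$ with $e(P,P)\subset2\Z$. A
{\em weight\,} is an element $\ga=\bar\ga+k\La_0+m\de$ with
{\em finite part\,} $\bar\ga\in P$, {\em level\,} $k\in\Z$ and
{\em degree\,} $m\in\frac1e\Z$. We choose fundamental weights
$\varpi_0,\dots,\varpi_n$ of $\tg$; their levels are positive.

Let $\widetilde W=W\ltimes Q=\langle s_0,\dots,s_n\rangle$ and
$\widehat W=W\ltimes P=\Pi\ltimes\widetilde W$, where $\Pi$ acts
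by diagram automorphisms. The translation by $b\in P$ is
\begin{equation}\label{transl}
\ga\mapsto\ga+kb-\bigl((\bar\ga,b)+kb^2/2\bigr)\de.
\end{equation}
Thus $w\La_b=\La_{w\cdot b}$, where $w\cdot b$ is the affine
action of $\widehat W$ on $\R^n$. At level zero, $w$ acts on finite
parts through its linear part $\bar w\in W$. The group $\Pi$ is
transitive on $\Omega$, and modulo $\de$ the fundamental weights
of level one are the $\La_\om$.

The walls of the affine action are the hyperplanes
$(x,\al^\vee)=j$, for $\al\in R$ and $j\in\Z$. Put
$n_i(b)=\La_b(\al_i^\vee)$. We fix a point $\xi$ of the open
fundamental alcove, so that $0<n_i(\xi)<1$ for $0\le i\le n$.

\subsubsection{\sf The ordering on $P$}
The Bruhat order on $P=\widehat W/W$ is generated by the relations
$b<s\cdot b$, where $s$ is a reflection and $b$ lies strictly on
the same side of its wall as $\xi$. Call $i$ an {\em ascent\,} of
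$b$ if $n_i(b)>0$, and a {\em descent\,} if $n_i(b)<0$. For
$J\subsetneq\{0,\dots,n\}$, let $W_J=\langle s_i:i\in J\rangle$.
The orbit $W_J\cdot b$ has a largest element $b^J$, its only point
with no ascent in $J$. We write $b^i$ when $J=\{i\}$.

The following facts are standard \cite[Ch.~2]{BB}. The order is
$\Pi$-invariant and the sets $\{b\le c\}$ are finite. The least
element of $\om+Q$ is $\om$, and all other elements have descents.
The map $b\mapsto b^i$ is order-preserving (the lifting property).
Also, $\mathfrak{sl}_2$-theory for real roots gives
$D_b\subset D_c$ and $L^c\subset L^b$ for $b\le c$.

\begin{lem}\label{ORDER}
(i) If $b\in c+\Z\bar\al_i$ lies strictly between $c$ and
$s_i\cdot c$, then $b<c$.

(ii) If $b<c$, then $b\lhd c$, and either $|b|<|c|$ or $b\in Wc$.

(iii) Given $c$, all but finitely many $b\in c+Q$ satisfy
$b\ge c$.
\end{lem}

\begin{proof}
(i) Two points of $P$ that differ by a nonzero integer multiple of
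$\al\in R$ are exchanged by a reflection in $\widetilde W$, since
their midpoint pairs integrally with $\al^\vee$. The smaller one
is the one nearer to $\xi$. In our case $|n_i(b)|\le|n_i(c)|-2$,
so $|n_i(b)-n_i(\xi)|<|n_i(c)-n_i(\xi)|$.

(ii) For a generating relation, $\La_b-\La_c$ is a positive
multiple of a positive real root $\beta$, and has degree
$(c^2-b^2)/2$. This degree is nonnegative, and it vanishes only
when $\beta\in R$.

(iii) All $W_J$ are finite, so there is $N$ such that each reduced
word of length $N$ contains every $s_i$. Hence any given word is a
subword of all sufficiently long reduced words.
\end{proof}

\subsection{\bf Modules and functors}
\subsubsection{\sf The pairing}
From now on, a {\em module\,} is a locally finite $\tb$-module that
is the sum of its weight spaces, all of the same level. These are
rational modules over the pro-algebraic group $\bB$ of $\tb$
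\cite[Ch.~6]{Ku}; let $\bU$ be its pro-unipotent radical. A
{\em twist\,} is a tensor product with some $\C_{k\La_0+m\de}$.

The injective hull of $\C_\ga$ is $I(\ga)=\C[\bU]\otimes\C_\ga$.
Its weight spaces are finite-dimensional, and its weights exceed
$\ga$ by sums of positive roots. For any module $N$, the module
$I(\ga)\otimes N$ is injective, and
\begin{equation}\label{inj}
(I(\ga)\otimes N)^{\bU}\cong\C_\ga\otimes N
\quad\text{as weight spaces.}
\end{equation}

A {\em complex\,} is an object $M$ of the derived category of
modules of a fixed level, with $H^j(M)=0$ for $j<0$. We say that
it {\em is a module\,} if $H^j(M)=0$ for $j>0$ as well. Its weights
are those of its cohomology, and its {\em support\,} is the set of
their finite parts. For a submodule $F\subset H^0(M)$, we write
$M/F$ for the cone of $F\to M$; it is again a complex. Define
$$
\HH^j(M,N)=\bigoplus_{k,m}H^j(\bU,M\otimes N)_{k\La_0+m\de}.
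$$
This space is graded by the degree $m$, and twists only shift the
grading. We write $\HH=\bigoplus_j\HH^j$. The equality
$\HH(M,N)=\C$ means that $\HH(M,N)$ is one-dimensional, with
$j=m=0$.

Note that $\HH^j(M,\C_{-\ga})$ is the sum of the spaces
$\mathrm{Ext}^j_{\bB}(\C_{\ga'},M)$ over all $\ga'$ with finite
part $\bar\ga$. Modules are unions of iterated extensions of the
$\C_\ga$, and cohomology commutes with direct limits. Therefore:
\begin{itemize}
\item[(a)] if $\HH(\C_b,N)=0$ for all $b$ in the support of $M$,
then $\HH(M,N)=0$;
\item[(b)] if $\C_\ga$ embeds in the first nonzero cohomology
module of $M$, then $\HH(M,\C_{-\ga})\ne0$. Such $\ga$ exists for
every $M\ne0$.
\end{itemize}
If $M,N$ are modules whose degrees are bounded below and whose
homogeneous components are finite-dimensional, the
Chevalley-Eilenberg complex gives
\begin{equation}\label{euler}
\sum_{j,m}(-1)^jq^m\dim\HH^j(M,N)_m
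=\langle\ch M\,\ch N\,\mu_\circ\rangle.
\end{equation}

\subsubsection{\sf Demazure functors}
For $J\subsetneq\{0,\dots,n\}$, let $\bP_J\supset\bB$ be the
parabolic subgroup. Let $\D_J$ be the derived induction from $\bB$
to $\bP_J$, followed by restriction to $\bB$. It comes with the
evaluation map $\D_JM\to M$. We use the subscript $i$ for
$J=\{i\}$, and $\fin$ for $J=\{1,\dots,n\}$.

The functor $\D_J$ commutes with direct limits and can be computed
in the Levi subgroup. It is the composition of the $\D_i$ along a
reduced word for the longest element of $W_J$. We need the
following standard properties \cite[I.3--4, II.4--5, II.14]{Ja}.
\begin{itemize}
\item[(D1)] For a module $M$, one has $H^j(\D_iM)=0$ when $j>1$.
If $\ga(\al_i^\vee)\ge0$, then $\D_i\C_\ga$ is a module with the
weights $\ga,\ga-\al_i,\dots,s_i\ga$, each occurring once, and
evaluation is surjective. Otherwise it has only $H^1$, whose
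weights are the points of $\ga+\Z\al_i$ strictly between $\ga$ and
$s_i\ga$.
\item[(D2)] If $V$ is a complex of $\bP_J$-modules, then
$\D_JV\cong V$ and $\D_J(M\otimes V)\cong\D_JM\otimes V$.
\item[(D3)] Let the levels of $M,N$ add up to zero, or let
$0\notin J$. If $N$ is a complex of $\bP_J$-modules, evaluation
induces an isomorphism $\HH(\D_JM,N)\cong\HH(M,N)$. Hence, for
arbitrary $N$,
$$\HH(\D_JM,N)\cong\HH(\D_JM,\D_JN)\cong\HH(M,\D_JN).$$
\end{itemize}
These are the cohomology of $\mathbb P^1$, the tensor identity and
Frobenius reciprocity. The functor $\D_J$ commutes with all twists
if $0\notin J$, and with shifts of degree in any case. The group
$\Pi$ acts on complexes through automorphisms of $\bB$. It
preserves $\HH(M,N)$ when the levels add up to zero.

\subsubsection{\sf Two classical theorems}
Let $\La$ be a dominant weight of $\tg$.

\begin{thm}[{\cite[\S\S8.1--8.2]{Ku}, \cite{Ma}}]\label{DEM}
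For a reduced word $w=s_{i_1}\cdots s_{i_l}$, the complex
$\D_{i_1}\cdots\D_{i_l}\C_\La$ is a module. Its dual is the
$\tb$-submodule of $L(\La)^\vee$ generated by the weight space
$-w\La$.
\end{thm}

\begin{thm}[{\cite{GL}, \cite[\S3.2]{Ku}}]\label{KOS}
With $\tilde\rho=\varpi_0+\dots+\varpi_n$,
$$H^j(\bU,L(\La)^\vee)=
\bigoplus_{w\in\widetilde W,\ \ell(w)=j}
\C_{\tilde\rho-w(\La+\tilde\rho)}.$$
\end{thm}

Put $\nabla_b=D_b^\vee$ and
$\Theta=\bigoplus_{\om\in\Omega}L(\La_\om)^\vee$. These are modules
of levels $1$ and $-1$. Theorem \ref{DEM} and (D2) give
\begin{equation}\label{dem}
\nabla_\om=\C_{\La_\om},\qquad\D_J\nabla_b\cong\nabla_{b^J}.
\end{equation}
The weight $w(\La+\tilde\rho)$ is dominant only for $w=1$. So
Theorem \ref{KOS} gives
\begin{equation}\label{kos}
\HH(\C,\C)=\C,\qquad
\HH(L(\La_\om)^\vee,\nabla_b)=
\begin{cases}\C,&b\in\om+Q,\\0,&b\notin\om+Q,\end{cases}
\end{equation}
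first for $b\in\Omega$, and then for all $b$ by (\ref{dem}) and
(D3).

\begin{lem}\label{THIN}
The socle of $\nabla_c$ is $\C_{\La_c}$, and the quotient by it is
supported in $\{b<c\}$. A point $x\in Wc$ lies in the support of
$\nabla_c$ if and only if $x\le c$. It then occurs exactly once,
as the finite part of $\La_x$.
\end{lem}

\begin{proof}
The socle is as stated because $D_c$ is cyclic. Let
$c'=s_i\cdot c<c$ and argue by induction. By (D1) and Lemma
\ref{ORDER}(i), a weight of $\nabla_{c'}$ with finite part
$b\le c'$ contributes to $\D_i\nabla_{c'}$ only finite parts
$\le b^i\le c$. It contributes $c$ only when $b=c'$, and then
once. If $x\in Wc$ and $x\le c$, then
$D_x\subset D_c\subset D_{c_-}$. In the $\bP_\fin$-module
$\nabla_{c_-}$, the point $x$ occurs as often as $c_-$ does, which
is once.
\end{proof}

By induction on the Bruhat order, this lemma implies:
\begin{itemize}
\item[(c)] if $\HH(M,\nabla_b)=0$ for all $b<c$, then
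$\HH(M,\C_b)=0$ for all $b<c$, and
$\HH(M,\C_{\La_c})\cong\HH(M,\nabla_c)$.
\end{itemize}
By (b) and (c), a complex that pairs to zero with every $\nabla_b$
is zero.

\section{\sc Demazure slices}
This section proves Theorem \ref{CHAR}. The objects involved are
listed here with their levels.
$$
\begin{array}{lrl}
\nabla_c&1&\text{dual of the thin Demazure module }D_c\\
\Theta&-1&\text{sum of the duals of the level-one modules}\\
\cS_c&-1&\text{complex defined in Section \ref{sec:complex}}\\
S_c=H^0(\cS_c)&-1&\text{dual of }\mathbb D_c
\text{, by Corollary \ref{SLICE}}
\end{array}
$$

\subsection{\bf Orthogonality relations}
\subsubsection{\sf Thin modules}
\begin{prop}\label{TRIANG}
One has $\HH(\C_{-b},\nabla_c)=0$ unless $b\ge c$.
\end{prop}

\begin{proof}
Nonvanishing forces $b\in c+Q$, which settles the case
$c\in\Omega$. Otherwise take $c'=s_i\cdot c<c$. By (\ref{dem}) and
(D3),
$$\HH(\C_{-\La_b},\nabla_c)\cong
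\HH(\D_i\C_{-\La_b},\nabla_{c'}).$$
By (D1), the support of $\D_i\C_{-\La_b}$ consists of the points
$-x$, where $x\in b+\Z\bar\al_i$ lies between $b$ and
$s_i\cdot b$. The ends are included only when $s_i\cdot b\le b$.
The set of these $x$ is $s_i$-stable, and it lies in $\{x\le b\}$
by Lemma \ref{ORDER}(i). If the pairing is nonzero, then some such
$x$ satisfies $x\ge c'$, by (a) and induction. Hence
$b\ge x^i\ge (c')^i=c$.
\end{proof}

\subsubsection{\sf The dual complexes}\label{sec:complex}
For a module $M$, let $\Gamma_cM$ be its largest submodule
supported in $\{-b:b\le c\}$. We define a complex of injective
modules $\cS_c=(I^0\to I^1\to\cdots)$ as follows. Put
$I^{-1}=0$ and $I^0=I(-\La_c)$. If $C$ is the cokernel of
$I^{j-1}\to I^j$, let $I^{j+1}$ be the injective hull of
$C/\Gamma_cC$.

Then $H^j(\cS_c)=\Gamma_cC$. So $\cS_c$ is supported in the finite
set $\{-b:b\le c\}$, and its degrees are at least $c^2/2$. For
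$j>0$, the module $I^j$ is a sum of modules $I(\ga)$ with
$-\bar\ga\not\le c$. We set $S_c=H^0(\cS_c)=\Gamma_cI(-\La_c)$. An
element $\pi\in\Pi$ carries $\cS_c$ to $\cS_{\pi\cdot c}$.

\begin{prop}\label{DUAL}
One has $\HH(\cS_c,\nabla_c)=\C$, and $\HH(\cS_c,\nabla_b)=0$ for
$b\ne c$.
\end{prop}

\begin{proof}
For $b\not\le c$, use (a) and Proposition \ref{TRIANG}. For
$b\le c$, compute with the $I^j$ using (\ref{inj}) and Lemma
\ref{THIN}. The terms with $j>0$ contribute nothing, and $I^0$
contributes the weight spaces of $\nabla_b$ with finite part $c$.
\end{proof}

\subsubsection{\sf The filtration criterion}
\begin{lem}\label{CRIT}
Let $M$ be a complex of level $-1$ with $\HH^j(M,\nabla_b)=0$ for
all $j>0$ and $b\in P$. Put $V_b=\HH^0(M,\nabla_b)$, and assume
that $\cS_b$ is a module whenever $V_b\ne0$. Then $M$ is a module.
For any enumeration $c_1,c_2,\dots$ of $P$ in which smaller points
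come first, $M$ is the union of submodules
$0=F_0\subset F_1\subset\cdots$ with
$F_k/F_{k-1}\cong S_{c_k}\otimes V_{c_k}$.
\end{lem}

\begin{proof}
Suppose that $F_{k-1}\subset H^0(M)$ has been found, so that
$M'=M/F_{k-1}$ pairs to zero with $\nabla_{c_l}$ for $l<k$ and has
the same pairings as $M$ for $l\ge k$. Let $c=c_k$. By (c),
$\HH(M',\C_b)=0$ for $b<c$, and $\HH(M',\C_{\La_c})=V_c$.

Take the minimal injective resolution $I^\bullet$ of $M'$. Its
differentials kill the socles, so $I(\ga)$ occurs in $I^j$ with
multiplicity $\dim\mathrm{Ext}^j_{\bB}(\C_\ga,M')$. Since
$\Gamma_cI(\ga)=0$ unless $-\bar\ga\le c$, we obtain
$\Gamma_cI^0=S_c\otimes V_c$ and $\Gamma_cI^1=0$. Thus
$S_c\otimes V_c\subset H^0(M')$, and this defines $F_k$.

By Proposition \ref{DUAL}, the submodule $S_c\otimes V_c$ pairs to
zero with $\nabla_b$ for $b\ne c$. Its inclusion in $M'$ induces an
isomorphism on $\HH(-,\nabla_c)$, since by (c) both sides equal
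the part of the socle of $I^0$ with finite part $-c$. So the
construction continues. Finally, $M/\bigcup_kF_k$ pairs to zero
with every $\nabla_b$, and hence vanishes.
\end{proof}

\subsection{\bf The vanishing theorem}
\subsubsection{\sf Level zero}
Let $\la\in P$ be dominant. Call $b\in P$ {\em short\,} if
$|b|<|\la|$. A complex $M$ is {\em pure of type $\la$\,} if
\begin{itemize}
\item[(P1)] its degrees are bounded below, and every point of its
support is short or lies in $W\la$;
\item[(P2)] $\HH(M,\C_b)=0$ for all short $b$;
\item[(P3)] the support of $H^j(M)$ is short for $j>0$.
\end{itemize}
Twists preserve purity. By Lemmas \ref{ORDER}(ii) and \ref{THIN}
and Proposition \ref{TRIANG}, $\nabla_c$ is pure of type $c_+$. By
Proposition \ref{DUAL} and (c), $\cS_c$ satisfies (P1) and (P2) for
$\la=-c_-$.

Given $i$ and a weight $\si$, let $\si^+$ be the element of
$\{\si,s_i\si\}$ with $\si^+(\al_i^\vee)\ge0$.

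\begin{lem}\label{ZERO}
Let $M$ be a complex of level zero supported in the ball
$|b|\le|\la|$, and let $0\le i\le n$. Then $\D_iM$ is supported in
the same ball. For $\si$ of level zero with $|\bar\si|=|\la|$,
there are natural isomorphisms
\begin{equation}\label{extr}
H^j(\D_iM)_\si\cong H^j(M)_{\si^+}.
\end{equation}
If $M$ is pure of type $\la$, then so is $\D_iM$.
\end{lem}

\begin{proof}
At level zero, $\D_i\C_\ga$ is supported on the segment from
$\bar\ga$ to $\bar s_i\bar\ga$. The ends have equal length, and
the interior points have smaller length. This proves the first
claim. With (D1), it also shows that evaluation is an isomorphism
in the weight $\si^+$ for $M=\C_\ga$ with $|\bar\ga|\le|\la|$, and
hence for all $M$ under consideration. Since $H^j(\D_iM)$ is a
$\bP_i$-module, $s_i$ identifies its weight spaces $\si$ and
$s_i\si$. This proves (\ref{extr}), so (P1) and (P3) are preserved.
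For (P2), use $\HH(\D_iM,\C_b)\cong\HH(M,\D_i\C_b)$ and (a).
\end{proof}

\begin{lem}\label{PURE}
Let $M$ be pure of type $\la$ and of level zero. Then $\D_\fin M$
is a module. It has an increasing exhaustive filtration by direct
sums of twists of $\nabla_{\la_-}$. The twist with socle
$\C_{\la_-+m\de}$ occurs $\dim H^0(M)_{\la+m\de}$ times.
\end{lem}

\begin{proof}
The part of lowest degree in a $\bP_\fin$-module is a semisimple
$\bP_\fin$-submodule, whose lowest weight vectors lie in the socle.
For $\nabla_{\la_-}$, by Lemma \ref{THIN}, this part is the
irreducible module $V(\la)$ of highest weight $\la$ (up to a
twist), and $\nabla_{\la_-}/V(\la)$ has short support.

By Lemma \ref{ZERO}, $Y=\D_\fin M$ is pure and
$H^0(Y)_{\la+m\de}\cong H^0(M)_{\la+m\de}$. Suppose that the
$\bP_\fin$-module $H^0(Y)$ is nonzero. By (P1), (P2) and (b), its
part of lowest degree is a sum of copies of $V(\la)$. By (P2), the
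group $\mathrm{Ext}^1_{\bB}$ from any twist of
$\nabla_{\la_-}/V(\la)$ to $Y$ vanishes. So the inclusion of that
part extends to a map into $H^0(Y)$ from the corresponding sum of
twists of $\nabla_{\la_-}$. This map is injective, being injective
on the socle. Like any $\bB$-map between $\bP_\fin$-modules, it is
$\bP_\fin$-linear.

The quotient of $Y$ by the image is again pure, and its $H^0$ is a
$\bP_\fin$-module starting in a higher degree. Repeating the step,
we exhaust $H^0(Y)$ by a filtration of the required kind. The
multiplicities are as stated because $\la$ occurs once in
$\nabla_{\la_-}$, in the lowest degree. The complex $Y/H^0(Y)$
satisfies (P2) and has short support, so it vanishes by (b).
\end{proof}

\subsubsection{\sf Using the affine symmetry}
\begin{thm}\label{VANISH}
For every $c\in P$, the complex $\cS_c$ is a module.
\end{thm}

\begin{proof}
Assume the claim for all $b<c$, and suppose that $H=H^j(\cS_c)$ is
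nonzero for some $j>0$. Let $J=\{i:n_i(c)\le0\}$. This is a proper
subset of $\{0,\dots,n\}$, and $c=c^J$.

{\em Step 1: the indices in $J$.} Complete evaluation to a
triangle $M\to\D_J\cS_c\to\cS_c$. By (D3), (\ref{dem}) and
Proposition \ref{DUAL},
$$\HH(\D_J\cS_c,\nabla_b)\cong\HH(\cS_c,\nabla_{b^J})$$
is $\C$ for $b\in W_J\cdot c$ and zero otherwise. For $b=c$ it maps
isomorphically to $\HH(\cS_c,\nabla_c)$, because $\nabla_c$ is a
$\bP_J$-module. So $\HH(M,\nabla_b)$ is $\C$ for
$b\in W_J\cdot c\setminus\{c\}$ and zero otherwise. All these $b$
are smaller than $c$, so $M$ is a module by Lemma \ref{CRIT}.
Therefore
\begin{equation}\label{key}
H\cong H^j(\D_J\cS_c).
\end{equation}
In particular, $H$ is a $\bP_J$-module, and its set of weights is
$s_i$-stable for $i\in J$.

{\em Step 2: the ascents.} Let $i\notin J$. Then $b^i\ne c$ for all
$b$, so $\D_i\cS_c$ pairs to zero with every $\nabla_b$ and
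vanishes. By (D1), the spectral sequence computing it from the
cohomology of $\cS_c$ has only two columns. Hence $\D_iH=0$.

The support of $H$ is finite, so the root vector for $-\al_i$ is
nilpotent on $H$. By the graded Jordan decomposition, $H$ is, over
the Borel subgroup of the $i$-th Levi subgroup, a direct sum of
modules $V\otimes\C_{r\varpi_i}$. Here $r\in\Z$, and $V$ is an
irreducible module over the Levi subgroup. By (D2) and (D1), $\D_i$
kills such a summand only if $r=-1$. So the set of weights of
$H\otimes\C_{\varpi_i}$ is $s_i$-stable.

{\em Step 3: boundedness.} Put $\eta=\sum_{i\notin J}\varpi_i$. By
Steps 1 and 2, the set of weights of $H\otimes\C_\eta$ is stable
under $\widetilde W$, and so under the translations
(\ref{transl}) by $Q$. There are only finitely many finite parts,
so the level must be zero. The degrees are bounded below, so the
finite parts must then be zero too.

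Thus $\eta$ has level one: $c$ has a single ascent $i$, and
$\varpi_i$ has level one. Applying an element of $\Pi$, which
preserves the induction hypothesis, we may assume that $i=0$. Then
$J=\{1,\dots,n\}$. What we proved about $H$ applies to each nonzero
higher cohomology module of $\cS_c$, so all of them are supported
at $0$.

{\em Step 4: the remaining case.} If $c\ne0$, then (P3) holds and
$\cS_c$ is pure. By Lemma \ref{PURE}, applied after a twist,
$\D_\fin\cS_c$ is a module. This contradicts (\ref{key}).

If $c=0$, all the cohomology of $\cS_0$ is supported at $0$, so
$\bU$ acts on it trivially. Since $\HH(\C,\C)=\C$, we obtain
$H\otimes\nabla_0\cong\HH^j(\cS_0,\nabla_0)$. This contradicts
Proposition \ref{DUAL}.
\end{proof}

In particular, $S_c$ is pure of type $-c_-$, and the assumption on
the $\cS_b$ in Lemma \ref{CRIT} always holds.

\subsection{\bf Slices and their characters}
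\subsubsection{\sf Thick modules}
\begin{cor}\label{SLICE}
For every $c\in P$, one has $\mathbb D_c\cong S_c^\vee$.
\end{cor}

\begin{proof}
Let $c\in\om+Q$ and $L=L(\La_\om)$. By Lemma \ref{ORDER}(iii), we
can enumerate $\om+Q$ as $c_1,c_2,\dots$, with smaller points
first, so that $c=c_l$ is preceded exactly by the $b\not\ge c$.
Apply Lemma \ref{CRIT} to $L^\vee$, using (\ref{kos}), and pass to
annihilators. We obtain $L=L_0\supset L_1\supset\cdots$, with zero
intersection and $L_{k-1}/L_k\cong S_{c_k}^\vee$.

As a quotient of $I(-\La_b)^\vee=U(\tn)\otimes\C_{\La_b}$, the
$\tb$-module $S_b^\vee$ is generated by a vector of weight $\La_b$.
This weight occurs once in $L$. So $\mathsf v_{c_k}$ lies in
$L_{k-1}$ and generates it modulo $L_k$. The weight spaces of $L$
are finite-dimensional, and therefore $L_k=\sum_{j>k}L^{c_j}$. In
particular, $L_{l-1}=\sum_{b\ge c}L^b=L^c$ and
$L_l=\sum_{b>c}L^b$.
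\end{proof}

\subsubsection{\sf Proof of Theorem \ref{CHAR}}\label{sec:char}
We first recover the formula of Sanderson and Ion \cite{Sa,Ion}:
\begin{equation}\label{ion}
\ch\nabla_c=q^{-c^2/2}\,\Eb_c.
\end{equation}
By Lemmas \ref{THIN} and \ref{ORDER}(ii), the difference of the two
sides is a combination of the $\Eb_b$ with $b\lhd c$. Both sides
are orthogonal to the $\Ed_b$ with $b\lhd c$. For the left side
this follows from (\ref{euler}) and Proposition \ref{TRIANG}, since
$x\lhd c$ excludes $x\ge c$. So the difference vanishes by
(\ref{orth}).

All our characters lie in the integral domain
$\C[P](\!(q^{1/e})\!)$. Each of the families $\{\Eb_b\}$ and
$\{\Ed_b\}$ spans the monomials $X_b$ over $\Z[q]$. Hence an element
$f$ of this ring is determined by the constant terms
$\langle fg\mu_\circ\rangle$, with $g$ running through either
family. By Theorem \ref{VANISH}, Proposition \ref{DUAL},
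(\ref{euler}) and (\ref{ion}),
$$\langle\ch S_c\;\Eb_b\,\mu_\circ\rangle=\de_{bc}\,q^{c^2/2}.$$
Comparing with (\ref{orth}) gives $\ch S_c=q^{c^2/2}\Ed_c/h_c$, and
Corollary \ref{SLICE} finishes the proof.\qed

\section{\sc Theta-products and their filtrations}
\subsection{\bf One theta-function}
The weight multiplicities of $\Theta$ are $\widehat W$-invariant,
so $\ch\Theta=g(q)\,\theta_1$ for some series $g$, by
(\ref{transl}). By (\ref{kos}) and (\ref{euler}),
$\langle\ch\Theta\,\mu_\circ\rangle=1$. Hence
$\ch\Theta=\hat\theta_1$.

\begin{prop}\label{THETA}
Let $M$ be pure of type $\la$ and of level zero. Let $a\in P$ and
$\tau=u_a^{-1}\la$. Then $\HH^j(\nabla_a\otimes\Theta,M)=0$ for
$j>0$, and
$$
\dim\HH^0(\nabla_a\otimes\Theta,M)_m=\dim H^0(M)_\si,\qquad
\si=\La_{a+\tau}-\La_a+m\de.
$$
\end{prop}

\begin{proof}
For a positive root $\al\in R$, each of the conditions $u_a\al>0$
and $(\xi-a,\al)>0$ is equivalent to $(a,\al)\le0$. So
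$\tau=\tau(a)$ is the point of $W\la$ in the closed Weyl chamber
that contains $\xi-a$. In this form the statement is
$\Pi$-invariant.

Let $a=0$. By (D3), we may replace $M$ with $\D_\fin M$, which is
filtered as in Lemma \ref{PURE}. By (\ref{kos}), the twist of
$\nabla_{\la_-}$ with socle $\C_{\la_-+m\de}$ contributes one
dimension to $\HH^0$, in degree $m+\la^2/2$, and nothing else. This
proves the claim for $a=0$, and so for $a\in\Omega$.

Otherwise take $a'=s_i\cdot a<a$, and let $\tau',\si'$ correspond
to $a'$. The module $\nabla_{a'}\otimes\Theta$ has level zero, and
$\Theta$ is a $\bP_i$-module. So (\ref{dem}), (D2) and (D3) give
$$
\HH(\nabla_a\otimes\Theta,M)\cong
\HH(\nabla_{a'}\otimes\Theta,\D_iM).
$$
The complex $\D_iM$ is pure by Lemma \ref{ZERO}. By induction and
(\ref{extr}), it remains to show that $(\si')^+=\si$.

Since $n_i(\xi)-n_i(a')<0$, we have $(\tau',\bar\al_i)\le0$.
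Therefore
$$(\si')^+=s_i\si'=\La_{a+\bar s_i\tau'}-\La_a+m\de.$$
The point $\bar s_i\tau'$ lies in the closed chamber of
$s_i\cdot\xi-a$. This is also the chamber of $\xi-a$, because the
only wall separating $\xi$ from $s_i\cdot\xi$ does not contain $a$.
Hence $\bar s_i\tau'=\tau$.
\end{proof}

\subsection{\bf Iteration}
\subsubsection{\sf The formulas of Theorem \ref{SUMS}}
Let $M$ be $\nabla_b$ or $S_b$, twisted to level zero, and let
$f=\ch M$. By (\ref{euler}) and (\ref{ion}), Proposition
\ref{THETA} gives
$$
\langle\Eb_a\,\hat\theta_1\,f\,\mu_\circ\rangle
=q^{(a_-+\la)^2/2}\cdot
\bigl(\text{the coefficient of }X_{u_a^{-1}\la}\text{ in }f\bigr).
$$
Only the terms $X_x$ of $\hat\theta_1$ with $x\in-a-\la+Q$
contribute. So passing to $\hat\theta_v$ multiplies the result by
$v(a+\la)^{-1}$. Here $\la=b_+$ for $\nabla_b$ and $\la=-b_-$ for
$S_b$, whence
$$
\langle\Eb_a\Eb_b\,\hat\theta_v\,\mu_\circ\rangle=A_v(a,b),\qquad
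\langle\Eb_a\Ed_b\,\hat\theta_v\,\mu_\circ\rangle=B_v(a,b).
$$
By (\ref{orth}) and the uniqueness noted in Section \ref{sec:char},
\begin{gather*}
\Eb_a\,\hat\theta_v=\sum_bA_v(a,b)\frac{\Ed_b}{h_b}
=\sum_bB_v(a,b)\frac{\Eb_b}{h_b},\\
\Ed_a\,\hat\theta_v=\sum_bB_v(b,a)\frac{\Ed_b}{h_b}.
\end{gather*}
These series and their iterates converge $q$-adically, because of
the quadratic exponents. Applying them $p$ times gives
(\ref{dagsum})--(\ref{mixsum}). The values of $\varsigma_b$ follow
from Lemma \ref{THIN} and (\ref{ion}). The claim about $\zeta_b$ is
proved in Section \ref{sec:mono}.\qed

\subsubsection{\sf Proof of Theorem \ref{FILT}}
Call a module $M$ {\em good\,} if $\HH^j(M,\nabla_b)=0$ for all
$j>0$ and $b\in P$. This property passes to twists, direct
summands, extensions and unions. By Lemma \ref{CRIT} and Theorem
\ref{VANISH}, a good module has an increasing exhaustive filtration
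by direct sums of twists of the $S_c$.

Since every $\nabla_b$ is pure, Proposition \ref{THETA} shows that
$\nabla_a\otimes\Theta$ is good. Since $S_c$ is pure and
$$\HH(S_c\otimes\Theta,\nabla_b)=\HH(\nabla_b\otimes\Theta,S_c),$$
it also shows that $S_c\otimes\Theta$ is good. Hence
$M\otimes\Theta$ is good whenever $M$ is. So
$\nabla_a\otimes\Theta^{\otimes p}$ is good, and so is its summand
$$
\nabla_a\otimes L(\La_{\om_1})^\vee\otimes\cdots\otimes
L(\La_{\om_p})^\vee.
$$
This module has finite-dimensional weight spaces. Dualizing its
filtration and using Corollary \ref{SLICE}, we obtain the required
filtration. Its character equals
$\sum_{c,m}N_{c,m}\,q^{m+c^2/2}\Ed_c/h_c$. Finally,
$\ch L(\La_\om)^\vee$ is the part of $\hat\theta_1$ supported on
$-\om+Q$. So the $N_{c,m}$ are given by (\ref{ion}) and by
(\ref{mixsum}) for $r=0$, with the summation restricted as
stated.\qed

\subsubsection{\sf Monomiality}\label{sec:mono}
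It remains to show that a nonzero $\zeta_c(x)$ is a power of $q$.
We use the theorem of Orr and Shimozono \cite{OS} that all
coefficients of $\Ed_c$ lie in $\Z_{\ge0}[q]$.

Put $\la=-c_-$, and let $M[b]$ be the sum of the weight spaces of
$M$ with finite part $b$. For $\si$ of level zero with
$\bar\si\in W\la$, let $G_\si$ be the largest submodule of $I(\si)$
supported in the ball $|b|\le|\la|$. For a finite-dimensional $N$
of level zero supported in this ball,
$$
(G_\si\otimes N)^{\bB}=\mathrm{Hom}_{\bB}(N^\vee,I(\si))=N_{-\si}.
$$
Write $\D_i^0=H^0\D_i$. By (D3) and (\ref{extr}),
$(\D_i^0G_\si\otimes N)^{\bB}\cong N_{(-\si)^+}$, naturally in $N$.
By Yoneda's lemma,
\begin{equation}\label{move}
\D_i^0G_\si\cong G_{-(-\si)^+}.
\end{equation}

Let $\mathcal A$ be the algebra spanned by the homogeneous
endomorphisms of $G=G_{\la_-}$, that is, by the maps
$G\otimes\C_{-m\de}\to G$. Such maps correspond to linear forms on
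$G_{\la_-}[\la_-]$ of degree $m$, where necessarily $m\ge0$. So
$G[\la_-]^\vee$ is a cyclic $\mathcal A$-module with a homogeneous
generator. By (\ref{move}), $G$ is a $\bP_i$-module for all
$i\ne0$. Hence $G[\tau]^\vee$ is cyclic in the same sense for every
$\tau\in W\la$.

By functoriality and (\ref{extr}), the action of $\mathcal A$ and
this cyclicity pass along the moves (\ref{move}). Up to shifts of
degree, these moves lead from $G$ to every $G_\si$. Indeed, the
proof of Proposition \ref{THETA}, applied to the orbit $-W\la$,
goes from $\tau(0)=-\la_-$ to $\tau(a)$ by steps $\si\mapsto\si^+$,
for any $a\in Q$; and every point of this orbit is such a
$\tau(a)$.

Up to a twist, $S_c=\Gamma_cG_{-c}$, so $S_c$ is
$\mathcal A$-stable. Thus $\mathcal A$ acts on
$\mathbb D_c=S_c^\vee$, and $\mathbb D_c[x]=\mathcal Ay$ for a
homogeneous $y$. Assume that $y\ne0$, and let $-c^2/2-k$ be its
degree. Then $q^k$ is the lowest power occurring in $\zeta_c(x)$.
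An element of $\mathcal A$ that kills the generator $\mathsf v_c$
kills $\mathbb D_c$. Hence $\phi\,\mathsf v_c\mapsto\phi\,y$ is a
well-defined homogeneous map from a subspace of $\mathbb D_c[c]$
onto $\mathbb D_c[x]$. By Theorem \ref{CHAR},
$$\zeta_c(x)/h_c\le q^k/h_c\quad\text{coefficientwise.}$$
Both $\zeta_c(x)-q^k$ and $1/h_c$ have nonnegative coefficients, so
$\zeta_c(x)=q^k$. This completes the proof of Theorem
\ref{SUMS}.\qed

\subsubsection{\sf Concluding remarks}
The basic use of level one is in Lemma \ref{ORDER}(i): any two
lattice points that differ by a multiple of a root are comparable.
This fails at higher levels, for which we refer to \cite{K2}.

Proposition \ref{THETA} holds for every pure module. If
$\mathbb D_c$ is free over the polynomial ring of
\cite[Conjecture 5.13]{CK}, the Koszul resolution shows that the
dual of the local slice defined there is pure. The proposition
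then gives the vanishing in \cite[Conjecture 5.14]{CK}. We do not
prove this freeness, and the results above do not use it.

\end{document}
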